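\documentclass[pra,aps,nofootinbib,notitlepage,twocolumn]{revtex4-1}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Generalized quantum Fisher information of mixed states:\\Layered Schatten speed and near-optimal measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized quantum Fisher information $F_\alpha$ is the largest $\alpha$th absolute moment of the score that a measurement can produce. For general mixed states it has been known only at $\alpha=1$ and $\alpha=2$. We show that for all $\alpha\geq2$ a closed sum of Schatten norms determines $F_\alpha$ up to a factor $\min\{3^\alpha,15\alpha\}$, whatever the dimension and the spectrum of the state. The linear growth of this factor cannot be improved. One explicit measurement attains the sum for all orders at once. For $1<\alpha<2$ we prove that no measurement of this kind exists, and we give closed upper and lower bounds whose ratio is logarithmic where that of the previous bounds is a power law. We also obtain an exact variational expression for all states, the exact solution for a rotating qubit, and a dimension-independent closed estimate of the measured R\'enyi divergences.
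\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
How well a parameter can be read from a quantum state depends on how fast the measurement statistics change with it. The best known measure of this speed is the quantum Fisher information, which limits the variance of unbiased estimators \cite{Helstrom,BC} and reveals metrologically useful entanglement \cite{PS}. Other moments of the estimation error lead to other measures.

Consider a differentiable family $\rho(\theta)$ of states in finite dimension, and write $\rho$ and $\dot\rho$ for the state and its derivative at an interior point $\theta$. A positive-operator-valued measure (POVM) $\{E_x\}$ yields probabilities $p_x=\Tr\{E_x\rho\}$ with derivatives $\dot p_x=\Tr\{E_x\dot\rho\}$ and scores $s_x=\dot p_x/p_x$. Outcomes with $p_x=0$ have $\dot p_x=0$ and are omitted. The generalized Fisher information \cite{Barankin,Boekee} and its quantum counterpart \cite{GS} are
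\begin{align}\label{eq:def}
f_\alpha=\sum_xp_x|s_x|^\alpha,\qquad F_\alpha=\sup_{\{E_x\}}f_\alpha ,
\end{align}
with $\alpha\geq1$. The associated statistical speed is proportional to $F_\alpha^{1/\alpha}$. Its inverse bounds the estimation error of the conjugate order $\beta=\alpha/(\alpha-1)$.

Gessner and Smerzi \cite{GS} introduced $F_\alpha$ as a link between the trace speed $F_1=\|\dot\rho\|_1$ and the quantum Fisher information $F_2$. Here $\|X\|_\alpha=(\Tr|X|^\alpha)^{1/\alpha}$ is the Schatten norm. They proved
\begin{align}\label{eq:old}
F_1^\alpha\leq F_\alpha\leq F_2^{\alpha/2}\qquad(1\leq\alpha\leq2),
\end{align}
and showed that both sides coincide for pure states. For $\alpha>2$ they obtained lower bounds only. They left the extension to arbitrary states and to other orders as an open problem.

For states of full rank, $F_\alpha$ is a multiple of the measured $f$-divergence between $\rho+\epsilon\dot\rho$ and $\rho$, with $f(t)=|t-1|^\alpha$. Such divergences reduce to an optimization over a single observable under operator convexity conditions \cite{Matsumoto,BFT,FFF}. Projective measurements are then optimal, which need not be true otherwise \cite{Wang}. The conjugate of our $f$ contains $|m|^\beta$, and this is operator convex on the real line only for $\beta=2$. Upper bounds on measured divergences follow from the hockey-stick divergences \cite{Frenkel,HT,HMT}, for which Refs.~\cite{BHT,LHC} established a trace formula. Lower bounds are usually obtained by pinching \cite{Hayashi}, with a loss that grows with the number of distinct eigenvalues. We are not aware of an earlier closed expression that bounds $F_\alpha$, $\alpha\neq1,2$, from both sides with constants independent of the state. Recent quantum Barankin bounds \cite{GS23,Reichert} address a different question, namely the variance under stronger unbiasedness conditions.

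In this article we find such an expression for all $\alpha\geq2$. We begin with exact representations of $F_\alpha$ and with the role of singular states (Sec.~\ref{sec:exact}). Section~\ref{sec:large} contains the main result, Eq.~(\ref{eq:main}), together with the measurement that achieves it. In Sec.~\ref{sec:small} we turn to $1<\alpha<2$, where we reduce the gap in Eq.~(\ref{eq:old}) to a logarithm and show that the measurement must depend on $\alpha$. Consequences for parameter estimation and R\'enyi divergences follow in Sec.~\ref{sec:appl}. The longer proofs are given in the appendixes.

\section{Exact representations}\label{sec:exact}
The function $|\dot p|^\alpha p^{1-\alpha}$ is convex and homogeneous of degree one in $(p,\dot p)$. Splitting an outcome therefore never lowers $f_\alpha$, and upper bounds need only be proven for POVMs of rank one.

\subsection{Variational expression}
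For all states and all $\alpha>1$ we have
\begin{align}\label{eq:dual}
F_\alpha=\min\big\{\Tr Y:\ &Y\geq\alpha m\dot\rho-(\alpha-1)|m|^\beta\rho\notag\\
&\text{for all }m\in\mathbb{R}\big\},
\end{align}
where $F_\alpha=\infty$ if no Hermitian $Y$ satisfies the constraint. The proof (Appendix~\ref{app:dual}) is a direct combination of Matsumoto's linearization \cite{Matsumoto} with the duality of quantum detection theory \cite{Holevo,YKL}. Equation~(\ref{eq:dual}) is a convex program that can certify the optimality of a measurement. It provides neither a formula nor an explicit measurement, and these are our aim below.

\subsection{Singular states}\label{sec:singular}
The block of $\dot\rho$ on the kernel of $\rho$ vanishes, because $\langle u|\rho(\theta)|u\rangle$ is minimal wherever it is zero. Suppose that $\dot\rho$ connects the kernel to the support. Then there are unit vectors $|u_0\rangle$ in the kernel and $|u_1\rangle$ in the support with $\langle u_0|\dot\rho|u_1\rangle>0$. The projector onto $\sqrt{1-\epsilon^2}|u_0\rangle+\epsilon|u_1\rangle$ has $p$ of order $\epsilon^2$ and $\dot p$ of order $\epsilon$. It contributes a term of order $\epsilon^{2-\alpha}$ to $f_\alpha$, so that
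\begin{align}
F_\alpha=\infty\qquad\text{for all }\alpha>2.
\end{align}
This covers every moving pure state. The pure-state measurement of Ref.~\cite{GS}, whose optimality for $\alpha>2$ was left open, is thus not optimal in that range.

In the remaining case $\dot\rho$ acts only on the support of $\rho$, and we can discard the kernel. For $\alpha>2$ it therefore suffices to study $\rho>0$.

\subsection{Decompositions of the state}
For $\rho>0$ let
\begin{align}
R=\rho^{-1/2}\dot\rho\,\rho^{-1/2}.
\end{align}
The relation $\rho^{1/2}E_x\rho^{1/2}=p_x|v_x\rangle\langle v_x|$ matches rank-one POVMs with decompositions $\rho=\sum_xp_x|v_x\rangle\langle v_x|$ into unit vectors \cite{HJW}. The scores become $s_x=\langle v_x|R|v_x\rangle$. Hence $F_\alpha=F_\alpha(R)$, where for any Hermitian $B$ we define
\begin{align}\label{eq:roof}
F_\alpha(B)=\sup_{\{p_x,v_x\}}\sum_xp_x|\langle v_x|B|v_x\rangle|^\alpha .
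\end{align}

\section{Layered Schatten speed:\\The orders $\alpha\geq2$}\label{sec:large}
Let $\rho>0$ have eigenvalues $\lambda_1\geq\dots\geq\lambda_d$ with eigenvectors $|1\rangle,\dots,|d\rangle$, and set $\lambda_{d+1}=0$. Matrix elements refer to this basis. With $\Pi_k=\sum_{i\leq k}|i\rangle\langle i|$ we define
\begin{align}\label{eq:G}
G_\alpha(B)=\sum_{k=1}^d(\lambda_k-\lambda_{k+1})\|\Pi_kB\Pi_k\|_\alpha^\alpha .
\end{align}
The choice of basis within an eigenspace does not affect this sum. We write $R_k=\Pi_kR\Pi_k$ and $G_\alpha=G_\alpha(R)$, and call $G_\alpha^{1/\alpha}$ the layered Schatten speed. At the maximally mixed state it equals $d^{1/\beta}\|\dot\rho\|_\alpha$, a multiple of the Schatten speed of Ref.~\cite{GS}.\footnote{Reference~\cite{GS} identifies $\|\dot\rho\|_\alpha^\alpha$ with the maximum of $\sum_x|\dot p_x|^\alpha$ over all POVMs. For $\alpha>1$ this needs the restriction $\Tr E_x\leq1$: for $\dot\rho=\mathrm{diag}(1,1,-1,-1)$, two projectors of rank two give $2^{\alpha+1}>4$. We do not use that identity.}

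\subsection{The layered measurement}
Let $|\varphi_{kj}\rangle$, $j=1,\dots,k$, be orthonormal eigenvectors of $R_k$ in the range of $\Pi_k$, with eigenvalues $r_{kj}$. The operators
\begin{align}\label{eq:povm}
E_{kj}=(\lambda_k-\lambda_{k+1})\,\rho^{-1/2}|\varphi_{kj}\rangle\langle\varphi_{kj}|\rho^{-1/2}
\end{align}
form a POVM, since $\sum_k(\lambda_k-\lambda_{k+1})\Pi_k=\rho$. The outcome $(k,j)$ has probability $\lambda_k-\lambda_{k+1}$ and score $r_{kj}$. Consequently
\begin{align}\label{eq:attain}
f_\alpha=G_\alpha\qquad\text{for every }\alpha .
\end{align}
The same construction shows $G_\alpha(B)\leq F_\alpha(B)$ for any Hermitian $B$.

The measurement can be carried out in two steps. A filter with Kraus operators $\sqrt{\lambda_k-\lambda_{k+1}}\,\Pi_k\rho^{-1/2}$ first turns $\rho$ into one of the flat states $\Pi_k/k$. This is the filter used in optimal entanglement concentration \cite{LP,JP}. The flat state commutes with its derivative, and one then measures in the eigenbasis of $R_k$.

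\subsection{Main result}
No measurement is much better than~(\ref{eq:povm}). For every dimension, every $\rho>0$, every $\dot\rho$, and every $\alpha\geq2$,
\begin{align}\label{eq:main}
G_\alpha\leq F_\alpha\leq C_\alpha G_\alpha,\qquad C_\alpha\leq\min\{3^\alpha,15\alpha\}.
\end{align}
Explicitly, $C_2=2$ and
\begin{align}\label{eq:C}
C_\alpha=\begin{cases}
\alpha\left[\dfrac{49\alpha}{2(\alpha-2)}\right]^{\alpha/2-1},&2<\alpha<3,\\[2.5ex]
2^{1-2/\alpha}(\alpha-1)\left[\dfrac{\alpha}{\alpha-2}\right]^{\alpha-1},&\alpha\geq3.
\end{cases}
\end{align}
The speed $F_\alpha^{1/\alpha}$ is thus determined within a factor of three at all these orders. The factor tends to one for $\alpha\to\infty$, where both speeds approach $\|R\|_\infty$.

The lower bound in Eq.~(\ref{eq:main}) is Eq.~(\ref{eq:attain}). For $\alpha=2$ the upper bound follows by comparing the known expression $F_2=\sum_{ij}2|\dot\rho_{ij}|^2/(\lambda_i+\lambda_j)$ \cite{BC} with $G_2=\sum_{ij}|\dot\rho_{ij}|^2/\max\{\lambda_i,\lambda_j\}$. For $\alpha>2$ it requires three steps.

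\subsubsection{A bound on all measurements}
Let $D_t=\rho(\rho+t)^{-1}$. For Hermitian $B$ and $\gamma>1$,
\begin{align}\label{eq:K}
F_\gamma(B)\leq K_\gamma(B):=(\gamma-1)\int_0^\infty\|D_t^{1/2}BD_t^{1/2}\|_\gamma^\gamma\,dt .
\end{align}
For $B\geq0$ this is known: $K_\gamma$ is the trace formula of Refs.~\cite{BHT,LHC} for the hockey-stick R\'enyi quantity, which dominates the measured one. Appendix~\ref{app:K} gives a short proof that allows both signs.

\subsubsection{Comparison with the layers}
The central step is to bound $K$ by $G$. For positive operators we find
\begin{align}\label{eq:pos}
K_\gamma(B)\leq\gamma\left[\frac{\gamma}{\gamma-1}\right]^{\gamma-1}G_\gamma(B)\qquad(B\geq0,\ \gamma>1),
\end{align}
as shown in Appendix~\ref{app:pos}. The operator $R$ is never positive unless it vanishes, since $\Tr\dot\rho=0$. For indefinite operators we prove in Appendix~\ref{app:herm} that
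\begin{align}\label{eq:herm}
K_\alpha(R)\leq2^{1-2/\alpha}(\alpha-1)\left[\frac{\alpha}{\alpha-2}\right]^{\alpha-1}G_\alpha
\end{align}
for $\alpha>2$. Together with Eq.~(\ref{eq:K}) this yields the second line of Eq.~(\ref{eq:C}).

\subsubsection{Orders close to two}
The constant in Eq.~(\ref{eq:herm}) must diverge as $\alpha\to2$. Indeed, $K_2(R)$ is the Kubo--Mori information, whose ratio to $F_2$ is unbounded. We therefore replace $R$ by a positive operator. Let $W$ be the lower triangular matrix with $W_{ij}=2R_{ij}$ for $i>j$ and $W_{ii}=R_{ii}$. Since $W+W^\dagger=2R$, every unit vector obeys
\begin{align}
|\langle v|R|v\rangle|^2\leq|\langle v|W|v\rangle|^2\leq\langle v|WW^\dagger|v\rangle .
\end{align}
Thus $F_\alpha\leq F_{\alpha/2}(WW^\dagger)$. For $2\leq\alpha\leq4$ we show in Appendix~\ref{app:tri} that
\begin{align}\label{eq:tri}
G_{\alpha/2}(WW^\dagger)\leq2^{2-\alpha/2}\,7^{\alpha-2}\,G_\alpha .
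\end{align}
Applying Eqs.~(\ref{eq:K}) and~(\ref{eq:pos}) to $B=WW^\dagger$ with $\gamma=\alpha/2$ gives the first line of Eq.~(\ref{eq:C}). The elementary estimates of $C_\alpha$ in Eq.~(\ref{eq:main}) are checked in Appendix~\ref{app:const}.

\subsection{Sharpness}
If $[\rho,\dot\rho]=0$, every measurement is a classical postprocessing of the measurement in the common eigenbasis. In this case $F_\alpha=\sum_k\lambda_k|R_{kk}|^\alpha=G_\alpha$, and the lower bound in Eq.~(\ref{eq:main}) is saturated. In the opposite direction, the examples in Appendix~\ref{app:const} give
\begin{align}\label{eq:sharp}
\sup_{d,\rho,\dot\rho}\frac{F_\alpha}{G_\alpha}\geq\frac{(\alpha+1)^2}{4\alpha}.
\end{align}
The best possible constant in Eq.~(\ref{eq:main}) therefore lies between $\alpha/4$ and $15\alpha$.

\subsection{A rotating qubit}\label{sec:qubit}
A mixed qubit under unitary evolution can be written as $\rho=(\mathbb{I}+r\sigma_z)/2$ and $\dot\rho=F_1\sigma_x/2$, with $0<r<1$ and $F_1>0$. For every $\alpha\geq1$ we find (Appendix~\ref{app:qubit})
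\begin{align}\label{eq:qubit}
\frac{F_\alpha}{F_1^\alpha}=\begin{cases}
1,&(\alpha-1)r\leq1,\\[1ex]
\dfrac{\nu_\alpha(1-r)}{(1-r^2)^{\alpha/2}},&(\alpha-1)r>1,
\end{cases}
\end{align}
where $\nu_\alpha=\alpha^{\alpha/2}(\alpha-2)^{\alpha/2-1}/(\alpha-1)^{\alpha-1}$. Above the threshold an optimal POVM needs three outcomes, so no projective measurement is optimal.

The layered measurement gives $G_\alpha=F_1^\alpha(1-r)(1-r^2)^{-\alpha/2}$. Above the threshold it misses the optimum by exactly $\nu_\alpha$, which is $32/27$ for $\alpha=4$. In contrast, the eigenbasis of the symmetric logarithmic derivative, here that of $\sigma_x$, gives $f_\alpha=F_1^\alpha$. For each $\alpha>2$ this standard measurement loses an unbounded factor as $r\to1$. Finally, $F_2/G_2=1+r$ shows that $C_2=2$ is optimal.

\section{Polar measurements:\\The orders $1<\alpha<2$}\label{sec:small}
In this section $\rho$ may have any rank, and $\dot\rho\neq0$.

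\subsection{An exactly solvable family}
Every square matrix $A$ satisfies
\begin{align}\label{eq:polar}
\max_{\{E_x\}}\sum_x|\Tr\{E_xA\}|=\|A\|_1 .
\end{align}
The left side is at most $\|A\|_1$ because $\sum_xe^{i\phi_x}E_x$ is a contraction for all phases $\phi_x$. For equality, write $A=V|A|$ with $V$ unitary. An eigenbasis $\{|e_x\rangle\}$ of $V$ gives $|\langle e_x|A|e_x\rangle|=\langle e_x||A||e_x\rangle$.

We apply this elementary identity to $A=\tau\rho+i\dot\rho$ with $\tau>0$. In terms of $\omega_\tau(s)=\sqrt{\tau^2+s^2}-\tau$ it reads
\begin{align}\label{eq:Omega}
\Omega(\tau):=\|\tau\rho+i\dot\rho\|_1-\tau=\max_{\{E_x\}}\sum_xp_x\,\omega_\tau(s_x).
\end{align}
We call the optimal basis the polar measurement at $\tau$. The function $\omega_\tau(s)$ behaves as $|s|$ for large scores and as $s^2/2\tau$ for small ones. Hence $\Omega$ connects the trace speed, $\Omega(0)=F_1$, with the quantum Fisher information, $\lim_{\tau\to\infty}2\tau\Omega(\tau)=F_2$, and it has a closed form for all states.

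\subsection{Upper and lower bounds}
Define the constants
\begin{align}
a_\alpha=\max_{\tau>0}\tau^{\alpha-1}\omega_\tau(1),\quad
b_\alpha=\int_0^\infty\tau^{\alpha-2}\omega_\tau(1)\,d\tau,
\end{align}
and the quantities
\begin{align}
L_\alpha&=\frac{1}{a_\alpha}\max_{\tau>0}\tau^{\alpha-1}\Omega(\tau),\\
U_\alpha&=\frac{1}{b_\alpha}\int_0^\infty\tau^{\alpha-2}\Omega(\tau)\,d\tau .
\end{align}
In Appendix~\ref{app:small} we prove the chain
\begin{align}\label{eq:chain}
F_1^\alpha\leq L_\alpha\leq F_\alpha\leq U_\alpha\leq F_2^{\alpha/2},
\end{align}
and the estimate
\begin{align}\label{eq:log}
\frac{U_\alpha}{L_\alpha}\leq\frac{4}{\pi}\left[1+(\alpha-1)\ln\frac{F_2}{F_1^2}\right].
\end{align}
The polar measurement at the maximizing $\tau$ achieves $f_\alpha\geq L_\alpha$.

Both sides of Eq.~(\ref{eq:old}) are thus improved for every state. The ratio $(F_2/F_1^2)^{\alpha/2}$ of those bounds is replaced by a logarithm. For pure states all members of Eq.~(\ref{eq:chain}) coincide, which recovers the result of Ref.~\cite{GS}. For $[\rho,\dot\rho]=0$ one basis is optimal at every $\tau$, and then $F_\alpha=U_\alpha$.

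\subsection{No measurement serves all orders}
The layered measurement does not depend on $\alpha$. Below $\alpha=2$ nothing similar is possible. For every interval $I\subset(1,2)$ of positive length and every $\eta>0$, there are $\rho>0$ and $\dot\rho$ with
\begin{align}\label{eq:nogo}
\sup_{\{E_x\}}\ \inf_{\alpha\in I}\ \frac{f_\alpha}{F_\alpha}\leq\eta .
\end{align}
In the example of Appendix~\ref{app:nogo}, different orders are governed by different coherences. All of these involve one common level, which a measurement has to share among them. Equations~(\ref{eq:main}) and~(\ref{eq:nogo}) show that $\alpha=2$ is the exact threshold for the existence of a measurement that is nearly optimal on a whole range of orders.

\section{Applications}\label{sec:appl}
\subsection{Moments of the estimation error}
Consider estimators with unit slope at the working point, $\sum_x\dot p_x\theta_{\rm est}(x)=1$, and their errors
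\begin{align}
\Delta_\beta=\Big(\sum_xp_x|\theta_{\rm est}(x)-\theta|^\beta\Big)^{1/\beta}.
\end{align}
H\"older's inequality gives the Barankin bound $\Delta_\beta\geq f_\alpha^{-1/\alpha}$ \cite{Barankin,GS}. It is attained by $\theta_{\rm est}(x)=\theta+\mathrm{sgn}(s_x)|s_x|^{\alpha-1}/f_\alpha$. For $\rho>0$ and $1<\beta\leq2$, Eq.~(\ref{eq:main}) therefore locates the smallest error over all measurements and all such estimators:
\begin{align}
\tfrac13\,G_\alpha^{-1/\alpha}\leq\inf\Delta_\beta\leq G_\alpha^{-1/\alpha}.
\end{align}
The layered measurement reaches the right side for all these $\beta$, and only the classical processing changes with $\beta$. If the estimator must also have the correct mean at $\theta$, one subtracts its bias. This preserves the slope and at most doubles $\Delta_\beta$. For $\beta>2$, Eq.~(\ref{eq:chain}) gives $U_\alpha^{-1/\alpha}\leq\inf\Delta_\beta\leq L_\alpha^{-1/\alpha}$.

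\subsection{Measured R\'enyi divergences}
Let $\sigma$ be a second state and $B=\rho^{-1/2}\sigma\rho^{-1/2}$. For $\alpha>1$ the measured R\'enyi divergence $D^{\rm M}_\alpha(\sigma\|\rho)$ equals $\ln F_\alpha(B)/(\alpha-1)$. The hockey-stick R\'enyi divergence $D^{\rm hs}_\alpha(\sigma\|\rho)$ equals $\ln K_\alpha(B)/(\alpha-1)$ \cite{LHC}. Since $B\geq0$ and $[\alpha/(\alpha-1)]^{\alpha-1}\leq e$, Eqs.~(\ref{eq:K}) and~(\ref{eq:pos}) imply
\begin{align}
\frac{\ln G_\alpha(B)}{\alpha-1}\leq D^{\rm M}_\alpha\leq D^{\rm hs}_\alpha\leq\frac{\ln G_\alpha(B)+\ln(e\alpha)}{\alpha-1}.
\end{align}
The two divergences thus agree with each other, and with a closed formula, up to $\ln(e\alpha)/(\alpha-1)$. Unlike the pinching error, this term does not depend on the dimension or the spectrum.

\section{Conclusions}
We have extended the generalized quantum Fisher information of Ref.~\cite{GS} to arbitrary finite-dimensional states and to all orders. For $\alpha\geq2$ the statistical speed equals the layered Schatten speed up to a universal factor, whenever $\dot\rho$ stays within the support of $\rho$. Otherwise it is infinite for $\alpha>2$. A single measurement achieves the layered speed at every order. For $1<\alpha<2$ such a measurement does not exist in general, but polar measurements come within a logarithmic factor of the optimum.

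For general states our exact expression is variational, and the closed expressions are two-sided estimates. Two questions remain open. One is the optimal constant in Eq.~(\ref{eq:main}), of which we have determined only the order of growth. The other is whether some closed formula determines $F_\alpha$ up to a constant for $1<\alpha<2$.

\appendix

\section{Proof of Eq.~(\ref{eq:dual})}\label{app:dual}
Let $A(m)=\alpha m\dot\rho-(\alpha-1)|m|^\beta\rho$. Young's inequality gives $|s|^\alpha=\max_m[\alpha ms-(\alpha-1)|m|^\beta]$, and so
\begin{align}
f_\alpha=\max_{\{m_x\}}\sum_x\Tr\{E_xA(m_x)\}.
\end{align}
Hence $F_\alpha\leq\Tr Y$ for each admissible $Y$.

Conversely, let $F_\alpha<\infty$, and let $S\subset\mathbb{R}$ be a finite set containing $0$. The duality of quantum detection theory \cite{Holevo,YKL} states that the maximum of $\sum_{m\in S}\Tr\{E_mA(m)\}$ over POVMs equals the minimum of $\Tr Y$ subject to $Y\geq A(m)$ for all $m\in S$. This value is at most $F_\alpha$. The set of all $Y$ that obey these constraints and $\Tr Y\leq F_\alpha$ is therefore nonempty. It is compact, because $Y\geq A(0)=0$. These sets have the finite intersection property, so some $Y$ belongs to all of them.

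\section{Proof of Eq.~(\ref{eq:K})}\label{app:K}
Let $X=\rho^{1/2}B\rho^{1/2}$ and $T_t=D_t^{1/2}BD_t^{1/2}$, so that $T_t=(\rho+t)^{-1/2}X(\rho+t)^{-1/2}$. Denote by $n_+(\cdot)$ the number of positive eigenvalues and by $(\cdot)_+$ the positive part. Take a decomposition of $\rho$ with associated POVM $\{E_x\}$, and put $s_x=\langle v_x|B|v_x\rangle$. For $\tau>0$ we have $p_x(s_x-\tau)=\Tr\{E_x(X-\tau\rho)\}$. It follows that
\begin{align}
\sum_xp_x(s_x-\tau)_+&\leq\Tr(X-\tau\rho)_+\notag\\
&=\tau\int_0^\infty n_+(X-\tau\rho-\tau t)\,dt\notag\\
&=\tau\int_0^\infty n_+(T_t-\tau)\,dt .
\end{align}
The last step is Sylvester's law of inertia. Adding the same inequality for $-B$ gives
\begin{align}
\sum_xp_x(|s_x|-\tau)_+\leq\tau\int_0^\infty n_+(|T_t|-\tau)\,dt .
\end{align}
Multiply by $\gamma(\gamma-1)\tau^{\gamma-2}$ and integrate over $\tau>0$. The left side becomes $\sum_xp_x|s_x|^\gamma$. The right side becomes $K_\gamma(B)$, since $\gamma\int_0^\infty\tau^{\gamma-1}n_+(|T_t|-\tau)\,d\tau=\|T_t\|_\gamma^\gamma$.

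\section{Proof of Eq.~(\ref{eq:pos})}\label{app:pos}
Let $\Pi(s)$ project onto the eigenvalues of $\rho$ larger than $s$, and let $u(s)=\|\Pi(s)B\Pi(s)\|_\gamma$. Then $G_\gamma(B)=\int_0^\infty u(s)^\gamma ds$. Comparing eigenvalues shows
\begin{align}
D_t\leq\min\{1,\rho/t\}=\frac1t\int_0^t\Pi(s)\,ds .
\end{align}
We use $\|AA^\dagger\|_\gamma=\|A^\dagger A\|_\gamma$, the monotonicity of the norm on positive operators, and the triangle inequality. For $B\geq0$ they give
\begin{align}
\|D_t^{1/2}BD_t^{1/2}\|_\gamma=\|B^{1/2}D_tB^{1/2}\|_\gamma\leq\frac1t\int_0^tu(s)\,ds .
\end{align}
By Hardy's inequality \cite{HLP}, the $\gamma$th power of the right side has an integral over $t$ of at most $[\gamma/(\gamma-1)]^\gamma\int_0^\infty u(s)^\gamma ds$. Multiplication by $\gamma-1$ proves the claim.

\section{Proof of Eq.~(\ref{eq:herm})}\label{app:herm}
We first show that a smooth filter is controlled by sharp ones. Let $1\geq h_1\geq\dots\geq h_d>0$, $h_{d+1}=0$, and $w_k=h_k-h_{k+1}$. Let $g$ be the positive diagonal matrix with
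\begin{align}
g_k^2=h_k^{2/\beta}(2-h_k)^{2/\alpha-1}.
\end{align}
We claim that for $\alpha>2$
\begin{align}\label{eq:filter}
\|gRg\|_\alpha^\beta\leq\sum_kw_k\|R_k\|_\alpha^\beta .
\end{align}
The proof uses Stein's method of interpolation \cite{Stein}. For a tuple $S=(S_1,\dots,S_d)$ of matrices and $0\leq\mathrm{Re}\,z\leq1$, define $H=\sum_kw_k\Pi_kS_k\Pi_k$ and
\begin{align}
\Phi_z(S)_{ij}&=\frac{g_i(z)g_j(z)}{\min\{h_i,h_j\}}H_{ij},\\
g_k(z)&=h_k^{1-z/2}(2-h_k)^{(z-1)/2}.
\end{align}
Note that $\sum_{k\geq\max\{i,j\}}w_k=\min\{h_i,h_j\}$. For $S_k=R_k$ we thus have $H_{ij}=\min\{h_i,h_j\}R_{ij}$ and $\Phi_{2/\alpha}(S)=gRg$.

On the line $\mathrm{Re}\,z=1$ we have $|g_k(z)|^2=h_k$. The Cauchy--Schwarz inequality gives $|H_{ij}|^2\leq\min\{h_i,h_j\}\sum_kw_k|(S_k)_{ij}|^2$. Since $h_ih_j\leq\min\{h_i,h_j\}$, summing over $i$ and $j$ yields
\begin{align}\label{eq:end1}
\|\Phi_z(S)\|_2^2\leq\sum_kw_k\|S_k\|_2^2 .
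\end{align}

On the line $\mathrm{Re}\,z=0$ we have $|g_k(z)|=h_k/\sqrt{2-h_k}$. Up to diagonal unitaries on the left and right, $\Phi_z(S)$ has the entries $M_{ij}H_{ij}$ with
\begin{align}
M_{ij}=\frac{\max\{h_i,h_j\}}{\sqrt{(2-h_i)(2-h_j)}} .
\end{align}
Let $\chi_i\in L^2(\mathbb{R})$ be the indicator function of $[0,1-h_i]$, so that $\max\{h_i,h_j\}=1-\langle\chi_i|\chi_j\rangle$. Then $M_{ij}=\langle\xi_i^+|\xi_j^-\rangle$ with the unit vectors
\begin{align}
\xi_i^\pm=\frac{1\oplus(\pm\chi_i)}{\sqrt{2-h_i}}\in\mathbb{C}\oplus L^2(\mathbb{R}).
\end{align}
The matrix with entries $M_{ij}H_{ij}$ equals $V_+^\dagger(H\otimes\mathbb{I})V_-$, where $V_\pm|i\rangle=|i\rangle\otimes\xi_i^\pm$ are isometries. Therefore
\begin{align}\label{eq:end0}
\|\Phi_z(S)\|_\infty\leq\|H\|_\infty\leq\sum_kw_k\|S_k\|_\infty .
\end{align}

To interpolate, put $n_k=\|R_k\|_\alpha$. If $\sum_kw_kn_k^\beta=0$, then $H=0$ and Eq.~(\ref{eq:filter}) is trivial. Otherwise we rescale $R$ so that this sum is one. Take any $Q$ with $\|Q\|_\beta=1$, and use the polar decompositions $R_k=V_k|R_k|$ and $Q=V|Q|$ to define
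\begin{align}
S_k(z)&=n_k^{\beta(1-z/2)}\,V_k\left(|R_k|/n_k\right)^{\alpha z/2},\\
Q(z)&=V|Q|^{\beta(1-z/2)} .
\end{align}
Powers are taken on the supports, and $S_k(z)=0$ if $n_k=0$. The function $\psi(z)=\Tr\{Q(z)\Phi_z(S(z))\}$ is analytic and bounded on the strip, and $\psi(2/\alpha)=\Tr\{QgRg\}$.

For $\mathrm{Re}\,z=0$ we have $\|Q(z)\|_1=1$ and $\|S_k(z)\|_\infty=n_k^\beta$. For $\mathrm{Re}\,z=1$ we have $\|Q(z)\|_2=1$ and $\|S_k(z)\|_2^2=n_k^\beta$. By Eqs.~(\ref{eq:end1}) and~(\ref{eq:end0}), $|\psi|\leq1$ on both lines. The three-lines theorem gives $|\psi(2/\alpha)|\leq1$. Maximizing over $Q$ proves Eq.~(\ref{eq:filter}).

Now fix $t>0$, let $\kappa=2^{1-2/\alpha}$, and choose
\begin{align}
h_k=\min\{1,(\kappa\lambda_k/t)^{\beta/2}\}.
\end{align}
If $h_k=1$, then $g_k=1$. Otherwise $g_k^2\geq h_k^{2/\beta}/\kappa=\lambda_k/t$. In both cases $g_k^2\geq\lambda_k/(\lambda_k+t)$. Hence $D_t^{1/2}$ is $g$ times a diagonal contraction, and $\|D_t^{1/2}RD_t^{1/2}\|_\alpha\leq\|gRg\|_\alpha$.

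Let $u(s)=\|\Pi(s)R\Pi(s)\|_\alpha$, with $\Pi(s)$ as in Appendix~\ref{app:pos}. For $0<y<1$, the condition $h_{k+1}\leq y<h_k$ is equivalent to $\lambda_{k+1}\leq ty^{2/\beta}/\kappa<\lambda_k$. Equation~(\ref{eq:filter}) thus becomes
\begin{align}
\|D_t^{1/2}RD_t^{1/2}\|_\alpha^\beta\leq\int_0^1u(ty^{2/\beta}/\kappa)^\beta\,dy .
\end{align}
We take the norm of $L^{\alpha/\beta}(dt)$ on both sides, where $\alpha/\beta=\alpha-1>1$. Minkowski's integral inequality and $\int_0^\infty u(s)^\alpha ds=G_\alpha$ give
\begin{align}
\left[\frac{K_\alpha(R)}{\alpha-1}\right]^{\beta/\alpha}&\leq\int_0^1\left(\kappa y^{-2/\beta}G_\alpha\right)^{\beta/\alpha}dy\notag\\
&=(\kappa G_\alpha)^{\beta/\alpha}\frac{\alpha}{\alpha-2}.
\end{align}
Raising this to the power $\alpha-1$ yields Eq.~(\ref{eq:herm}).

\section{Proof of Eq.~(\ref{eq:tri})}\label{app:tri}
Let $\mathcal{T}$ double the entries of a matrix below the diagonal, keep the diagonal, and delete the rest. Since $W=\mathcal{T}(R)$ is lower triangular, $\Pi_kW=\mathcal{T}(R_k)$. This gives
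\begin{align}
\|\Pi_kWW^\dagger\Pi_k\|_{\alpha/2}^{\alpha/2}=\|\mathcal{T}(R_k)\|_\alpha^\alpha .
\end{align}
It therefore suffices to prove, for Hermitian $Z$ and $2\leq\alpha\leq4$,
\begin{align}\label{eq:macaev}
\|\mathcal{T}(Z)\|_\alpha^\alpha\leq2^{2-\alpha/2}\,7^{\alpha-2}\|Z\|_\alpha^\alpha .
\end{align}
The boundedness of $\mathcal{T}$ is Matsaev's theorem \cite{GK}. We follow the classical argument in order to obtain the constant.

We first treat $\alpha=2$ and $\alpha=4$, and we allow the entries of $Z$ to be square blocks. For $\alpha=2$, summing squares of entries gives $\|\mathcal{T}(Z)\|_2^2\leq2\|Z\|_2^2$. For $\alpha=4$, write $\mathcal{T}(Z)=Z+iS$ with Hermitian $S$. Set $a=\Tr Z^4$, $b=\Tr S^4$, $m=\Tr\{Z^2S^2\}$, and $n=\Tr\{ZSZS\}$. The Cauchy--Schwarz inequality gives $|n|\leq m\leq\sqrt{ab}$. Expanding the products, we find
\begin{align}
\mathrm{Re}\,\Tr\{\mathcal{T}(Z)^4\}&=a+b-4m-2n,\\
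\|\mathcal{T}(Z)\|_4^4&=a+b+4m-2n .
\end{align}
As $\mathcal{T}(Z)$ is block triangular, $\Tr\{\mathcal{T}(Z)^4\}=\sum_i\Tr Z_{ii}^4\leq a$. Hence $b\leq4m+2n\leq6m$. Then $m^2\leq ab\leq6am$, so that $m\leq6a$ and
\begin{align}
\|\mathcal{T}(Z)\|_4^4\leq a+8m\leq49\|Z\|_4^4 .
\end{align}

For an arbitrary matrix $Z$, we apply these bounds to the Hermitian block matrix $Z\otimes|0\rangle\langle1|+Z^\dagger\otimes|1\rangle\langle0|$. They show that the complex-linear map
\begin{align}
\mathcal{J}(Z)=\mathcal{T}(Z)\oplus\mathcal{T}(Z^\dagger)^\dagger
\end{align}
obeys $\|\mathcal{J}(Z)\|_2^2\leq4\|Z\|_2^2$ and $\|\mathcal{J}(Z)\|_4^4\leq98\|Z\|_4^4$. By the Riesz--Thorin theorem for Schatten norms \cite{Simon}, the logarithm of the norm of $\mathcal{J}$ is convex in $1/\alpha$. Therefore
\begin{align}
\|\mathcal{J}(Z)\|_\alpha^\alpha\leq4^{2-\alpha/2}\,98^{\alpha/2-1}\|Z\|_\alpha^\alpha .
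\end{align}
For Hermitian $Z$ the left side is $2\|\mathcal{T}(Z)\|_\alpha^\alpha$, and Eq.~(\ref{eq:macaev}) follows.

\section{Estimates of $C_\alpha$ and proof of Eq.~(\ref{eq:sharp})}\label{app:const}
For $2<\alpha<3$ let $y=\alpha/2-1$, so that $C_\alpha=\alpha(49/2)^y(1+1/y)^y$. Since $(1+1/y)^y$ is increasing, both $C_\alpha/\alpha$ and $C_\alpha/3^\alpha$ increase with $\alpha$. Their limits at $\alpha=3$ are $\sqrt{147/2}<9$ and $\sqrt{49/54}<1$.

For $\alpha\geq3$ let $n=\alpha-1$. The series
\begin{align}
n\ln\frac{n+1}{n-1}=2\sum_{j\geq0}\frac{n^{-2j}}{2j+1}\leq2+\frac{2}{3(n^2-1)}
\end{align}
is at most $2+1/\alpha$. With $\alpha-1\leq\alpha e^{-1/\alpha}$ we get $C_\alpha\leq2e^2\alpha<15\alpha$. The series also decreases with $n$, so $C_\alpha\leq9\cdot2^{1-2/\alpha}(\alpha-1)$. This expression is below $27$ at $\alpha=3$, and its logarithmic derivative is below $\ln3$ for $\alpha\geq3$. Hence $C_\alpha\leq3^\alpha$.

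To prove Eq.~(\ref{eq:sharp}), take $\lambda_k=c\,(k/d)^{-(\alpha-1)/2}$ with normalization $c$, and $B=|w\rangle\langle w|$ with $|w\rangle=d^{-1/2}\sum_k|k\rangle$. Let $\Sigma=d^{-1}\sum_k(k/d)^{(\alpha-1)/2}$, which tends to $2/(\alpha+1)$ as $d\to\infty$. Summation by parts gives
\begin{align}
G_\alpha(B)=\sum_k\lambda_k\frac{k^\alpha-(k-1)^\alpha}{d^\alpha}\leq c\alpha\Sigma .
\end{align}
A POVM that contains the projector onto $\rho^{-1/2}|w\rangle$ corresponds to a decomposition in which $|w\rangle$ has weight $1/\langle w|\rho^{-1}|w\rangle=c/\Sigma$. Thus $F_\alpha(B)/G_\alpha(B)\geq1/(\alpha\Sigma^2)$, which tends to $(\alpha+1)^2/4\alpha$. Finally, pass to the state $(\rho\oplus\rho)/2$ with $R=B\oplus(-B)$. This makes $\dot\rho$ traceless, leaves $G_\alpha$ unchanged, and does not lower $F_\alpha$.

\section{Proof of Eq.~(\ref{eq:qubit})}\label{app:qubit}
Here $R=F_1\sigma_x/\sqrt{1-r^2}$. A decomposition of $\rho$ is a distribution of unit Bloch vectors $\mathbf{n}$ with mean $(0,0,r)$. We have $|n_x|^\alpha\leq h(n_z)$ with $h(z)=(1-z^2)^{\alpha/2}$. Equality is achieved by pairing the vectors $(\pm\sqrt{1-z^2},0,z)$ with equal weights. Equation~(\ref{eq:roof}) therefore gives
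\begin{align}
F_\alpha=F_1^\alpha(1-r^2)^{-\alpha/2}\,\hat h(r),
\end{align}
where $\hat h$ is the concave envelope of $h$ on $[-1,1]$.

The sign of $h''$ is that of $(\alpha-1)z^2-1$. For $\alpha\leq2$ we thus have $\hat h=h$. For $\alpha>2$, the ratio $h(z)/(1-z)$ has its unique maximum $\nu_\alpha$ at $z_0=1/(\alpha-1)$, and $h$ is concave on $[-z_0,z_0]$. Hence $\hat h=h$ on this interval, and $\hat h(z)=\nu_\alpha(1-|z|)$ outside it. This proves Eq.~(\ref{eq:qubit}).

For $r>z_0$, equality forces each $\mathbf{n}$ to be $(0,0,1)$ or $(\pm\sqrt{1-z_0^2},0,z_0)$. All three vectors are needed to obtain the mean $(0,0,r)$.

\section{Proof of Eqs.~(\ref{eq:chain}) and~(\ref{eq:log})}\label{app:small}
Rescaling $\tau$ shows that for all real $s$
\begin{align}
\sup_{\tau>0}\tau^{\alpha-1}\omega_\tau(s)&=a_\alpha|s|^\alpha,\label{eq:sc1}\\
\int_0^\infty\tau^{\alpha-2}\omega_\tau(s)\,d\tau&=b_\alpha|s|^\alpha.\label{eq:sc2}
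\end{align}
Averaging Eq.~(\ref{eq:sc2}) over the outcomes of any POVM and using Eq.~(\ref{eq:Omega}) gives $f_\alpha\leq U_\alpha$. For the polar measurement at $\tau$, Eq.~(\ref{eq:sc1}) gives $\tau^{\alpha-1}\Omega(\tau)\leq a_\alpha f_\alpha$. Hence $L_\alpha\leq F_\alpha\leq U_\alpha$. The function $\omega_\tau(s)$ is increasing and convex in $|s|$, and concave in $s^2$. Jensen's inequality then yields
\begin{align}
\omega_\tau(F_1)\leq\Omega(\tau)\leq\omega_\tau(\sqrt{F_2}).
\end{align}
Inserting this into Eqs.~(\ref{eq:sc1}) and~(\ref{eq:sc2}) proves the outer inequalities of Eq.~(\ref{eq:chain}).

Now let $\delta=\alpha-1$, $\phi(\tau)=\tau^\delta\Omega(\tau)$, and $\mu=\max\phi=a_\alpha L_\alpha$. From $\omega_\tau(s)\leq\min\{|s|,s^2/2\tau\}$ we obtain
\begin{align}
\phi(\tau)\leq\min\{F_1\tau^\delta,\ \mu,\ \tfrac12F_2\tau^{\delta-1}\}.
\end{align}
The two power laws cross at the height $M=F_1^{1-\delta}(F_2/2)^\delta\geq\mu$. They reach the value $\mu$ at $\tau_1=(\mu/F_1)^{1/\delta}$ and $\tau_2=(F_2/2\mu)^{1/(1-\delta)}$, respectively. Integrating over the three ranges gives
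\begin{align}\label{eq:three}
b_\alpha U_\alpha=\int_0^\infty\phi(\tau)\frac{d\tau}{\tau}
&\leq\frac{\mu}{\delta}+\mu\ln\frac{\tau_2}{\tau_1}+\frac{\mu}{1-\delta}\notag\\
&=\frac{\mu}{\delta(1-\delta)}\left[1+\ln\frac{M}{\mu}\right].
\end{align}
Put $\zeta=2^\delta a_\alpha$. The bound $\omega_\tau(1)\leq\min\{1,1/2\tau\}$ shows $\zeta\leq1$. From $L_\alpha\geq F_1^\alpha$ we get $M/\mu\leq(F_2/F_1^2)^\delta/\zeta$. Moreover, $\omega_\tau(1)\geq1/(1+2\tau)$ and $\sin\pi\delta\leq4\delta(1-\delta)$ imply
\begin{align}
b_\alpha\geq\frac{2^{-\delta}\pi}{\sin\pi\delta}\geq\frac{2^{-\delta}\pi}{4\delta(1-\delta)} .
\end{align}
Equation~(\ref{eq:three}) becomes
\begin{align}
\frac{U_\alpha}{L_\alpha}\leq\frac4\pi\,\zeta\left[1+\ln\frac1\zeta+\delta\ln\frac{F_2}{F_1^2}\right].
\end{align}
Since $\zeta\leq1$ and $\zeta(1-\ln\zeta)\leq1$, this proves Eq.~(\ref{eq:log}).

\section{Proof of Eq.~(\ref{eq:nogo})}\label{app:nogo}
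Choose distinct orders $\alpha_1,\dots,\alpha_n$ in a fixed compact subinterval of $I$, and put $y_j=1-1/\alpha_j$. The $y_j$ are bounded below by some $y_0>0$ that does not depend on $n$. On the span of $|0\rangle,\dots,|n\rangle$ consider
\begin{align}
\rho=\sum_{j=1}^n\lambda_j|j\rangle\langle j|,\qquad\dot\rho=\sum_{j=1}^nX_j,
\end{align}
where $X_j=c_j(|0\rangle\langle j|+|j\rangle\langle0|)/2$, $c_j=\epsilon^{y_j^2}$, and $\lambda_j\propto\epsilon^{2y_j}$.

Let $w_j(\alpha)=c_j\lambda_j^{-1/\beta}$. Measure the vectors $(|0\rangle\pm|j\rangle)/\sqrt2$ together with the remaining basis vectors. This gives $f_\alpha=w_j(\alpha)^\alpha$, so $F_\alpha^{1/\alpha}\geq w_j(\alpha)$. At $\alpha=\alpha_j$ the $j$th coherence dominates, since
\begin{align}
\frac{w_i(\alpha_j)}{w_j(\alpha_j)}=\epsilon^{(y_i-y_j)^2}.
\end{align}

Now take any POVM $E_x=|e_x\rangle\langle e_x|$ of rank one, with components $e_{xj}=\langle j|e_x\rangle$. For $j\geq1$ define
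\begin{align}
\pi_{xj}=\frac{\lambda_j|e_{xj}|^2}{p_x},\qquad\mu_j=\sum_x|e_{x0}|^2\pi_{xj}.
\end{align}
Then $\sum_j\pi_{xj}=1$, and hence $\sum_j\mu_j\leq1$. Using $|\Tr\{E_xX_j\}|\leq c_j|e_{x0}||e_{xj}|$, we find
\begin{align}
\sum_x\frac{|\Tr\{E_xX_j\}|^\alpha}{p_x^{\alpha-1}}
&\leq w_j(\alpha)^\alpha\sum_x|e_{x0}|^\alpha|e_{xj}|^{2-\alpha}\pi_{xj}^{\alpha-1}\notag\\
&\leq w_j(\alpha)^\alpha\mu_j^{\alpha-1}.
\end{align}
The second line is H\"older's inequality for the sequences $|e_{x0}|^2$, $|e_{xj}|^2$, and $|e_{x0}|^2\pi_{xj}$, raised to the powers $1-\alpha/2$, $1-\alpha/2$, and $\alpha-1$. The first two sequences have sums of at most one.

Some index $j$ has $\mu_j\leq1/n$. At the order $\alpha_j$, Minkowski's inequality for $\dot\rho=\sum_iX_i$ gives
\begin{align}
\left(\frac{f_{\alpha_j}}{F_{\alpha_j}}\right)^{1/\alpha_j}\leq n^{-y_0}+\sum_{i\neq j}\epsilon^{(y_i-y_j)^2}.
\end{align}
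The right side becomes arbitrarily small, uniformly in the POVM, if we first take $n$ large and then $\epsilon$ small.

To obtain a state of full rank, replace $\rho$ by $(1-q)\rho+q|0\rangle\langle0|$. This increases $f_\alpha$ by a factor of at most $(1-q)^{1-\alpha}$ for every POVM. The $n$ lower bounds on the $F_{\alpha_j}$ come from fixed measurements and are continuous in $q$. The conclusion therefore persists for small $q>0$.

\begin{thebibliography}{99}
\bibitem{Helstrom} C. W. Helstrom, \textit{Quantum Detection and Estimation Theory} (Academic Press, New York, 1976).
\bibitem{BC} S. L. Braunstein and C. M. Caves, Phys. Rev. Lett. \textbf{72}, 3439 (1994).
\bibitem{PS} L. Pezz\'e and A. Smerzi, Phys. Rev. Lett. \textbf{102}, 100401 (2009).
\bibitem{Barankin} E. W. Barankin, Ann. Math. Stat. \textbf{20}, 477 (1949).
\bibitem{Boekee} D. E. Boekee, Ph.D. thesis, Technische Hogeschool Delft (1977).
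\bibitem{GS} M. Gessner and A. Smerzi, Phys. Rev. A \textbf{97}, 022109 (2018); arXiv:1712.04661.
\bibitem{Matsumoto} K. Matsumoto, ``On maximization of measured $f$-divergence between a given pair of quantum states,'' arXiv:1412.3676.
\bibitem{BFT} M. Berta, O. Fawzi, and M. Tomamichel, Lett. Math. Phys. \textbf{107}, 2239 (2017).
\bibitem{FFF} K. Fang, H. Fawzi, and O. Fawzi, ``Uhlmann's theorem for measured divergences,'' arXiv:2502.07745.
\bibitem{Wang} J. Wang, Q. Wang, P. Hou, and K. Chen, ``Information-optimal quantum measurements: Posterior algebra and the limits of orthogonal readout,'' arXiv:2609.27992.
\bibitem{Frenkel} P. E. Frenkel, Quantum \textbf{7}, 1102 (2023).
\bibitem{HT} C. Hirche and M. Tomamichel, Commun. Math. Phys. \textbf{405}, 208 (2024).
\bibitem{HMT} F. Hiai, M. Mosonyi, and M. Tomamichel, ``Hockey stick $f$-divergences,'' arXiv:2607.08760.
\bibitem{BHT} S. Beigi, C. Hirche, and M. Tomamichel, ``Some properties and applications of the new quantum $f$-divergences,'' arXiv:2501.03799.
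\bibitem{LHC} P.-C. Liu, C. Hirche, and H.-C. Cheng, ``Layer cake representations for quantum divergences,'' arXiv:2507.07065.
\bibitem{Hayashi} M. Hayashi, J. Phys. A \textbf{35}, 10759 (2002).
\bibitem{GS23} M. Gessner and A. Smerzi, Phys. Rev. Lett. \textbf{130}, 260801 (2023).
\bibitem{Reichert} M. Reichert, J. Navarro, G. Adesso, M. Gessner, and M. Sanz, ``Quantum Barankin bounds beyond local unbiasedness: Analytic results for Gaussian states via a right-division framework,'' arXiv:2609.10157.
\bibitem{Holevo} A. S. Holevo, J. Multivariate Anal. \textbf{3}, 337 (1973).
\bibitem{YKL} H. P. Yuen, R. S. Kennedy, and M. Lax, IEEE Trans. Inf. Theory \textbf{21}, 125 (1975).
\bibitem{HJW} L. P. Hughston, R. Jozsa, and W. K. Wootters, Phys. Lett. A \textbf{183}, 14 (1993).
\bibitem{LP} H.-K. Lo and S. Popescu, Phys. Rev. A \textbf{63}, 022301 (2001).
\bibitem{JP} D. Jonathan and M. B. Plenio, Phys. Rev. Lett. \textbf{83}, 1455 (1999).
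\bibitem{HLP} G. H. Hardy, J. E. Littlewood, and G. P\'olya, \textit{Inequalities}, 2nd ed. (Cambridge University Press, Cambridge, 1952).
\bibitem{Stein} E. M. Stein, Trans. Amer. Math. Soc. \textbf{83}, 482 (1956).
\bibitem{GK} I. C. Gohberg and M. G. Krein, \textit{Theory and Applications of Volterra Operators in Hilbert Space} (American Mathematical Society, Providence, 1970).
\bibitem{Simon} B. Simon, \textit{Trace Ideals and Their Applications}, 2nd ed. (American Mathematical Society, Providence, 2005).
\end{thebibliography}
\end{document}
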